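\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}

\newcommand{\ku}{\Bbbk}
\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bq}{\mathfrak q}
\newcommand{\bp}{\mathfrak p}
\newcommand{\tq}{\widetilde q}
\newcommand{\tp}{\widetilde p}
\newcommand{\toba}{\mathscr B}
\newcommand{\wtoba}{\widetilde{\mathscr B}}
\newcommand{\htoba}{\widehat{\mathscr B}}
\newcommand{\cI}{\mathcal I}
\newcommand{\pref}{\mathfrak{Pre}_{\mathrm{fGK}}}
\newcommand{\GK}{\operatorname{GK-dim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{step}{Step}
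\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Eminent pre-Nichols algebras of Cartan type]
{Eminent pre-Nichols algebras of Cartan type by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andruskiewitsch and Sanmarco on
finite GK-dimensional pre-Nichols algebras of Cartan type. It rests on a
logarithmic bound for the number of roots of a Nichols algebra of polynomial
growth. It needs no computer, no classification of arithmetic root systems,
and no previously proved case of the conjecture that finite GK-dimension
forces a finite root system.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\ku$ be an algebraically closed field of characteristic $0$. One step
towards classifying pointed Hopf algebras of finite Gelfand--Kirillov
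dimension is to describe, for a braided vector space $V$, the set $\pref(V)$
of its pre-Nichols algebras with finite $\GK$. A member of $\pref(V)$ is
\emph{eminent} if it maps onto every member by a morphism extending $\id_V$.

When $V$ is of diagonal type and its Nichols algebra $\toba(V)$ is
finite-dimensional, the natural candidate is Angiono's distinguished
pre-Nichols algebra \cite{An1,An2}. Andruskiewitsch and Sanmarco \cite{ASa}
showed that in Cartan type it is eminent, with a few exceptions. Their method
was extended to the other diagonal types in \cite{ACS1,ACS2}; see \cite{AHV}
for a recent account.

\subsection{The main result}
Let $V$ have a braiding matrix $\bq$ of connected finite Cartan type, whose
parameter $q$ is a root of unity of order $N$. Let $\wtoba_\bq$ be its
distinguished pre-Nichols algebra. The notation is recalled in
Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.3]{ASa}}]\label{thm:main}
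\leavevmode
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item If the pair formed by the type of $\bq$ and $N$ is none of
\begin{equation}\label{eq:exceptions}
(A_2,3),\quad (A_\theta,2)_{\theta\ge2},\quad (D_\theta,2)_{\theta\ge4},
\quad (G_2,4),\quad (G_2,6),
\end{equation}
then $\wtoba_\bq$ is eminent.
\item For the pair $(A_2,3)$, the algebra
$\htoba=T(V)/\langle x_{1112},x_{2221},x_{2112},x_{1221}\rangle$
is an eminent pre-Nichols algebra, of GK-dimension $5$.
\end{enumerate}
\end{theorem}

As in \cite{ASa}, nothing is asserted about the other pairs in
\eqref{eq:exceptions}; the two of type $G_2$ were later settled in
\cite{ACS1}. The results of \cite{ASa} on quantum linear spaces are neither
used nor reproved here.

We share with \cite{ASa} the starting point: a relation that survives as a
nonzero primitive element adds a vertex to the Dynkin diagram. In
\cite{ASa}, primitivity is checked by computing coproducts. The enlarged
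diagrams are then discarded one by one, by means of the rank two and affine
theorems of \cite{AAH2}, the tables of \cite{H2}, and in some cases the
conjecture of \cite{AAH1} that finite $\GK$ implies a finite root system.
That conjecture has since been proved in \cite{AG1,AG2}, using the same
tables and a computer. The proof of (b) in \cite{ASa} also has a computer
step.

Our argument uses the fact that the Weyl group of $V$ acts on the roots of
the enlarged diagram. Together with a count of roots, this shows directly
that the enlarged root system is finite (Proposition~\ref{prop:finite}).
Three restrictions on the new vertex follow (Lemma~\ref{lem:rules}), and they
dispose of every relation by looking only at its degree. The GK-dimension in
(b) comes from the Diamond Lemma. Beyond textbook material, we use only the
basic properties of roots stated in \S\ref{subsec:roots} and the facts on
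Cartan type stated in \S\ref{subsec:distinguished}.

Several ingredients are borrowed. Lemma~\ref{lem:primitive} is well known,
cf.\ \cite[Lemma 2.8]{ASa}. Taking a surviving relation of least degree to
make it primitive is a device from the proof of generation in degree one
\cite{An1}. Lemma~\ref{lem:count} is a quantitative form of an argument of
Rosso \cite[Lemma 19]{R}, see also \cite{AAH1}. Parts (a) and (b) of
Lemma~\ref{lem:rules} are known \cite{AAH1,AG1}, and the idea in part (c) of
making two roots simultaneously simple appears in \cite{CH}. The finiteness
statement in Proposition~\ref{prop:finite} is a special case of \cite{AG2};
to our knowledge the proof given here is new.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Let $\J$ be a finite set and $\bp=(p_{ij})_{i,j\in\J}$ a matrix with entries
in $\ku^\times$. It defines a braided vector space $U$ with basis
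$(x_i)_{i\in\J}$ and braiding $x_i\otimes x_j\mapsto p_{ij}x_j\otimes x_i$.
Its \emph{diagram} has a vertex labelled $p_{ii}$ for each $i$, and an edge
labelled $\tp_{ij}=p_{ij}p_{ji}$ between $i\ne j$ when this scalar is not
$1$. Let $(\alpha_i)$ be the canonical basis of $\Z^\J$, and let $|\gamma|$
be the sum of the absolute values of the coordinates of $\gamma$. We view
$\bp$ as a bicharacter of $\Z^\J$ and grade $T(U)$ by $\deg x_i=\alpha_i$.
For homogeneous $a,b$ put
\[
[a,b]_c=ab-\bp(\deg a,\deg b)\,ba,\qquad
x_{i_1i_2\dots i_k}=[x_{i_1},x_{i_2\dots i_k}]_c .
\]
A \emph{pre-Nichols algebra} of $U$ is an $\N_0$-graded braided Hopf algebra
quotient of $T(U)$ whose component of degree one is $U$. It need not be
$\Z^\J$-graded. The Nichols algebra is
$\toba(U)=\bigoplus_n U^{\otimes n}/\ker\Omega_n$, where $\Omega_n$ is the
quantum symmetrizer.

\subsection{Roots of Nichols algebras of diagonal type}\label{subsec:roots}
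By \cite{Kh}, $\toba(U)$ has a restricted PBW basis with
$\Z^\J$-homogeneous generators. In particular, the ordered products of
distinct generators are linearly independent. The set
$\Phi^\bp_+\subset\N_0^\J$ of their degrees does not depend on choices; put
$\Phi=\Phi^\bp=\Phi_+^\bp\cup-\Phi_+^\bp$. For $i\ne j$ let
\[
m_{ij}=\inf\{m\in\N_0:(1+p_{ii}+\dots+p_{ii}^m)(1-p_{ii}^m\tp_{ij})=0\}
\in\N_0\cup\{\infty\}.
\]
We need three standard facts \cite{R,H1}, see also \cite[\S2]{AG1}.
\begin{enumerate}[leftmargin=*,label=(R\arabic*)]
\item\label{R1} $\Phi$ depends only on the diagram. The subdiagram on
$K\subset\J$ has $\Phi\cap\Z^K$ as its set of roots.
\item\label{R2} For $i\ne j$ and $a\in\N_0$, the vector $\alpha_j+a\alpha_i$
is a root if and only if $a\le m_{ij}$.
\item\label{R3} Suppose that $m_{ij}<\infty$ for all $j\ne i$. Define
$\sigma_i\in GL(\Z^\J)$ by $\sigma_i\alpha_i=-\alpha_i$ and
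$\sigma_i\alpha_j=\alpha_j+m_{ij}\alpha_i$, and let
$\bp'=(\bp(\sigma_i\alpha_j,\sigma_i\alpha_k))_{j,k}$. Then
$\sigma_i(\Phi_+^{\bp'})=(\Phi_+^\bp\setminus\{\alpha_i\})\cup\{-\alpha_i\}$.
\end{enumerate}

Call $i$ a \emph{Cartan vertex} if $p_{ii}\ne1$ is a root of unity and every
$\tp_{ij}$ is a power of $p_{ii}$. Then $m_{ij}$ is the least $m\ge0$ with
$\tp_{ij}=p_{ii}^{-m}$. Also $\bp'$ has the same diagram as $\bp$, so that
$\sigma_i\Phi=\Phi$.

Call a basis $E=(e_j)_{j\in\J}$ of $\Z^\J$ a \emph{base} if the automorphism
$\alpha_j\mapsto e_j$ carries the roots of the matrix
$\bp_E=(\bp(e_j,e_k))_{j,k}$ onto $\Phi$. Then $E\subset\Phi$ and
$\Phi=\Phi^E_+\cup-\Phi^E_+$, where $\Phi^E_+=\Phi\cap\sum_j\N_0e_j$. If
$\Phi$ contains no infinite arithmetic progression, then by \ref{R2} we may
apply \ref{R3} at every vertex of $\bp_E$. So for each $e\in E$ there is a
base $E'$ with
\begin{equation}\label{eq:flip}
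\Phi_+^{E'}=(\Phi_+^E\setminus\{e\})\cup\{-e\}.
\end{equation}

\subsection{Distinguished pre-Nichols algebras of Cartan type}
\label{subsec:distinguished}
Let $\I=\{1,\dots,\theta\}$ and let $(a_{ij})_{i,j\in\I}$ be an
indecomposable Cartan matrix of finite type. Choose $d_i\in\{1,2,3\}$, with
minimum $1$, such that the form $(\alpha_i,\alpha_j)=d_ia_{ij}$ is symmetric,
and put $Q(\beta)=\frac12(\beta,\beta)$. A vertex $i$ is \emph{short} if
$d_i=1$ and \emph{long} otherwise. Let $q$ be a root of unity of order
$N>\max_id_i$. From now on $V$ has basis $(x_i)_{i\in\I}$ and a braiding
matrix $\bq$ with
\[
q_{ii}=q^{d_i},\qquad \tq_{ij}=q^{(\alpha_i,\alpha_j)} .
\]
These are the braidings in Theorem~\ref{thm:main}. All vertices are Cartan,
$m_{ij}=-a_{ij}$, and $\Phi^\bq$ is finite \cite{H1}. The quantum Serre
elements $(\ad_cx_i)^{1-a_{ij}}x_j$, $i\ne j$, are primitive in $T(V)$
\cite[Lemma A.1]{AS}.

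The algebra $\wtoba_\bq=T(V)/\cI_\bq$ is defined by a list of relations
\cite[Theorem 3.1]{An1}, \cite[Definition 3.1]{An2}, see also
\cite[\S4]{AA}. Except for $(G_2,4)$ and $(G_2,6)$, the ideal $\cI_\bq$ is
generated by the quantum Serre elements and by elements of the following
kinds, attached to paths $i-j-k$ in the diagram. Only their degrees will
matter.
\begin{equation}\label{eq:extra}
\begin{array}{lll}
\text{type of the path}&\text{condition}&\text{element}\\ \hline
A_3&q_{jj}=-1&[x_{ijk},x_j]_c\\
B_3\ (k\text{ short})&N=3&[x_{kkji},x_{kj}]_c\\
B_3\ (k\text{ short})&N=4&[x_{ijk},x_j]_c\\
C_3\ (k\text{ long})&N=3&[[x_{ijk},x_j]_c,x_j]_c\\
C_3\ (k\text{ long})&N=4&[x_{ijk},x_{jk}]_c
\end{array}
\end{equation}
By \cite[Proposition 3.3]{An1} and \cite[\S3]{An2}, $\cI_\bq$ is a Hopf ideal
and $\GK\wtoba_\bq<\infty$. If $\theta=1$, then $\wtoba_\bq=T(V)$ and there
is nothing to prove. \emph{We assume that $\theta\ge2$.}

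\subsection{The vertex attached to a primitive element}
Fix $\J=\{0\}\cup\I$. For $\beta\in\N_0^\I$ let $V_\beta=\ku x_0\oplus V$
have the braiding matrix $p_{ij}=\bq(\beta_i,\beta_j)$, where $\beta_0=\beta$
and $\beta_i=\alpha_i$ for $i\in\I$. Its diagram is that of $V$ with one more
vertex, for which
\begin{equation}\label{eq:labels}
p_{00}=q^{Q(\beta)},\qquad \tp_{0i}=q^{(\beta,\alpha_i)}\quad(i\in\I).
\end{equation}
Since $d_i$ divides $(\beta,\alpha_i)$, every $i\in\I$ is a Cartan vertex of
$V_\beta$. The vertex $0$ need not be.

\begin{lemma}\label{lem:primitive}
Let $\toba\in\pref(V)$, and let $r\in T(V)$ be homogeneous of degree $\beta$
with $|\beta|\ge2$. If the image $\bar r$ of $r$ in $\toba$ is nonzero and
primitive, then $\GK\toba(V_\beta)<\infty$.
\end{lemma}

\begin{proof}
Let $\phi\colon T(V_\beta)\to\toba$ be the algebra map that extends $\id_V$
and sends $x_0$ to $\bar r$. It respects braidings and coproducts, and it is
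injective on $V_\beta$. Let $f=f_0+\dots+f_n\in\ker\phi$, with
$f_k\in V_\beta^{\otimes k}$ and $n\ge1$. The map
$(\id-\varepsilon)^{\otimes n}\Delta^{(n-1)}$ sends $f$ to $\Omega_nf_n$.
Hence $\phi^{\otimes n}(\Omega_nf_n)=0$, and so $\Omega_nf_n=0$. Therefore
homogeneous lifts of a homogeneous basis of $\toba(V_\beta)$ have linearly
independent images in $\toba$. This gives
$\dim\toba^{\le n}(V_\beta)\le\dim\toba^{\le n|\beta|}$ for all $n$.
\end{proof}

\section{Diagrams with one more vertex}\label{sec:vertex}

In this section we fix $\beta\in\N_0^\I$ with $\GK\toba(V_\beta)<\infty$, and
$\Phi\subset\Z^\J$ is the set of roots of $V_\beta$.

\subsection{Finiteness of the root system}

\begin{lemma}\label{lem:count}
The number of roots $\gamma$ with $|\gamma|\le n$ is $O(\log n)$.
\end{lemma}

\begin{proof}
Let $m$ be the number of positive ones, so $m\le(n+1)^{\theta+1}$. Choose a
PBW generator for each. The $2^m$ ordered products of distinct chosen
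generators are linearly independent and have total degree at most $nm$. Thus
$2^m\le C(nm)^d\le C(n+1)^{d(\theta+2)}$, with $C$ and $d$ independent of
$n$.
\end{proof}

In particular $\Phi$ contains no infinite arithmetic progression, and
\eqref{eq:flip} is available.

\begin{prop}\label{prop:finite}
The set $\Phi$ is finite. For every linear form $\omega\colon\Z^\J\to\Z$
there is a base on which $\omega\ge0$.
\end{prop}

\begin{proof}
Let $G=\{g\in GL(\Z^\J):g\Phi=\Phi\}$. This group contains $\sigma_i$ for all
$i\in\I$.

\begin{step}
The group $G$ is finite.
\end{step}

As $(a_{ij})$ is invertible, the vectors of $\Q^\J$ fixed by all $\sigma_i$,
$i\in\I$, form a line complementary to $\Q^\I$. An element of $G$ commuting
with all these $\sigma_i$ acts by a sign on this line and on each
$\Q\alpha_i$. So there are only finitely many such elements.

Suppose that $G$ is infinite. Then so is the kernel of its reduction modulo
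$5$. Hence there are $h$ in this kernel and $i\in\I$ such that
\[
g:=\sigma_i\cdot h\sigma_ih^{-1}\ne1 .
\]
We have $g\equiv1\pmod 5$ and $\det g=1$, and the image of $g-1$ lies in
$P:=\Q\alpha_i+\Q h\alpha_i$. Thus the characteristic polynomial of $g$ is
$(X-1)^{\theta-1}(X^2-tX+1)$ for an integer $t\equiv2\pmod5$. So either $t=2$
or $|t|\ge3$.

If $t=2$, then $g$ is unipotent. Take a root $\gamma$ with
$g\gamma\ne\gamma$. The roots $g^k\gamma$, $k\ge0$, are distinct and depend
polynomially on $k$. This contradicts Lemma~\ref{lem:count}.

If $|t|\ge3$, then $X^2-tX+1$ has real irrational zeros $\mu^{\pm1}$ with
$|\mu|>1$. Hence $P$ is a plane on which $g$ has these two eigenvalues, and
$\Q^\J=P\oplus F$ with $F=\ker(g-1)$. The rational vector $\alpha_i\in P$ is
not an eigenvector, so $\mu^{-k}g^k\alpha_i$ converges to an eigenvector
$v\ne0$ of eigenvalue $\mu$. As the line $\R v$ is irrational, $P$ is the
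smallest subspace of $\Q^\J$ whose real span contains $v$.

For $u\in G$ consider the sequence of distinct roots
$(ug^k\alpha_i)_{k\ge0}$. It has $\log n/\log|\mu|+O(1)$ terms of norm at
most $n$, and its directions tend to the line $\R uv$. Two sequences with
different limit lines share only finitely many terms. By
Lemma~\ref{lem:count}, \emph{the $G$-orbit of the line $\R v$ is finite}.

Let $j\in\I$ be a neighbour of $i$. By the above, $\sigma_jv$ is an
eigenvector of some positive power of $g$, so it lies in the real span of $P$
or in that of $F$. By the minimality of $P$, either $\sigma_jP=P$ or
$\sigma_jP\subset F$. The latter is impossible, because the reflection
$\sigma_j$ fixes a nonzero vector of the plane $P$. Hence
$\sigma_j\alpha_i\in P$, and so $P=\Q\alpha_i+\Q\alpha_j$. But then the
infinitely many roots $g^k\alpha_i$ lie in the finite set
$\Phi\cap\Z^\I=\Phi^\bq$, a contradiction.

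\begin{step}
Conclusion.
\end{step}

For any base $E$, the labels of the diagram of $\bp_E$ are powers of $q$, so
only finitely many diagrams occur. By \ref{R1}, two bases with the same
diagram differ by an element of $G$. Hence there are finitely many bases.

Given $\omega$, start from the canonical base, and apply \eqref{eq:flip} as
long as the current base $E$ contains some $e$ with $\omega(e)<0$. Each move
strictly enlarges the set $\{\gamma\in\Phi^E_+:\omega(\gamma)>0\}$, so no
base is met twice. The process therefore stops, at a base on which
$\omega\ge0$.

Now take $\omega(\alpha_j)=-1$ for all $j\in\J$. The final set $\Phi^E_+$ is
disjoint from the initial set $\Phi_+^\bp$, and each of the finitely many
moves removes one root. So $\Phi_+^\bp$ is finite.
\end{proof}

\subsection{Three restrictions on the new vertex}

\begin{lemma}\label{lem:rules}
\leavevmode
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
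\item If $p_{00}=1$, then $\tp_{0k}=1$ for all $k\in\I$.
\item If $0$ is a Cartan vertex of a connected subdiagram, then the Cartan
matrix of this subdiagram, with off-diagonal entries $-m_{jk}$, is of finite
type.
\item Let $i\in\I$ be short and let $k\in\I$ be a neighbour of $i$. If
$m_{i0}\ge2$, then $m_{i0}+m_{k0}\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise $m_{0k}=\infty$, and $\Phi$ is infinite by \ref{R2}.

(b) All vertices of the subdiagram are Cartan. Hence the Weyl group of its
Cartan matrix permutes its roots, which form a finite spanning set. So this
group is finite, and \cite[Proposition 4.9]{K} applies.

(c) Suppose that $m_{i0}\ge2$ and $m_{i0}+m_{k0}\ge4$. Put
$a=\max(0,2-m_{k0})$, so that $a+2\le m_{i0}$. We claim that
\[
\gamma=\alpha_0+(a+2)\alpha_i\qquad\text{and}\qquad
\gamma'=\alpha_0+a\alpha_i+2\alpha_k
\]
are roots. For $\gamma$, and for $\gamma'$ when $a=0$, this is \ref{R2}. When
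$a>0$ we have $\gamma'=\sigma_k(\alpha_0+a\alpha_i)$, because $a_{ki}=-1$ for
$i$ short.

Let $\lambda$ be the coordinate along $\alpha_0$, and let $\Pi$ be the plane
spanned by $\gamma$ and $\gamma'$. The line $\Pi\cap\ker\lambda$ is spanned
by $\alpha_i-\alpha_k$, so it contains no root. Since $\Phi$ is finite, some
integral linear form $\omega_0$ vanishes on $\Pi$ and on no root outside
$\Pi$. For a large integer $M$, the form $\omega=\lambda+M\omega_0$ vanishes
on no root, and $\omega(\gamma)=\omega(\gamma')=1$.

Proposition~\ref{prop:finite} now gives a base $E$ on which $\omega\ge1$.
Both $\gamma$ and $\gamma'$ are sums of elements of $E$, so both belong to
$E$. But $\gamma\equiv\gamma'\pmod2$, which is impossible for two members of
a basis of $\Z^\J$.
\end{proof}

\begin{remark}\label{rem:dynkin}
We apply (b) through the following features of a connected diagram of finite
Cartan type with at least three vertices.
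\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item It is a tree. All its edges are \emph{simple}, that is
$m_{jk}=m_{kj}=1$, except possibly one with $m_{jk}m_{kj}=2$. The ends of a
simple edge have the same label.
\item Call two nonadjacent vertices \emph{twins} if they have the same label
and the same neighbours. If there are twins, then the type is $A_3$ or $D_n$.
Indeed, twins in a tree are leaves with a common neighbour. The only other
candidates are $B_3$ and $C_3$, whose leaves have labels $\zeta\ne\zeta^2$.
\end{enumerate}
\end{remark}

\section{Cartan type}

In the next two lemmas, $\beta$ is the degree of a quantum Serre element or
of an element in \eqref{eq:extra}.

\subsection{Relations involving two root lengths}

\begin{lemma}\label{lem:two}
If the support of $\beta$ contains a short and a long vertex, then
$\GK\toba(V_\beta)=\infty$.
\end{lemma}

\begin{proof}
The possibilities are listed below. The vertex $s$ is short, $l$ is long, and
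they are adjacent except in row 1.
\[
\begin{array}{c|l|l|c|r|r}
&\text{support}&\beta&Q(\beta)&(\beta,\alpha_s)&(\beta,\alpha_l)\\ \hline
1&A_1\times A_1&\alpha_s+\alpha_l&3&2&4\\
2&B_2&3\alpha_s+\alpha_l&5&4&-2\\
3&B_2&\alpha_s+2\alpha_l&5&-2&6\\
4&G_2&4\alpha_s+\alpha_l&7&5&-6\\
5&G_2&\alpha_s+2\alpha_l&7&-4&9\\
6&B_3,\ N=3&\alpha_i+2\alpha_l+3\alpha_s&3&2&0\\
7&B_3,\ N=4&\alpha_i+2\alpha_l+\alpha_s&3&-2&4\\
8&C_3,\ N=3&\alpha_i+3\alpha_s+\alpha_l&3&3&-2\\
9&C_3,\ N=4&\alpha_i+2\alpha_s+2\alpha_l&3&-1&4
\end{array}
\]
Note that $Q=Q(\beta)$ is always prime and that $N\ge3$. Suppose that
$\GK\toba(V_\beta)<\infty$. We read the labels from \eqref{eq:labels} and
distinguish three cases, one for each part of Lemma~\ref{lem:rules}.

\smallskip
\textbf{Case 1: $N=Q$.} Then $p_{00}=1$. In every row one of the last two
entries is not divisible by $Q$. This contradicts Lemma~\ref{lem:rules}(a).

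\smallskip
\textbf{Case 2: $Q\nmid N$.} Then $p_{00}$ has order $N$, so $0$ is a Cartan
vertex of $V_\beta$. It has a neighbour $k$, since
$q^{(\beta,\beta)}=p_{00}^2\ne1$. By Lemma~\ref{lem:rules}(b), $V_\beta$ is
of finite Cartan type. The diagram of $V$ already has a non-simple edge. So
by Remark~\ref{rem:dynkin}(i), $V$ is not of type $G_2$ and every edge at $0$
is simple. In particular $q^Q=q_{kk}\in\{q,q^2\}$, which excludes $Q=3$.

Rows 2 and 3 remain. In row 3 we have $\tp_{0s}=q^{-2}$, so $m_{s0}=2$, a
contradiction. In row 2 the vertex $l$ is a neighbour of $0$, so $q^5=q^2$.
Then $\tp_{0s}=q^4=q^{-2}$, and we reach the same contradiction.

\smallskip
\textbf{Case 3: $Q\mid N$ and $N\ge2Q$.} Only rows 1--5 occur, and $m_{s0}$
equals $N-2$, $N-4$, $2$, $N-5$, $4$ respectively. Thus $m_{s0}\ge4$, except
in row 3. There $\tp_{0l}=q_{ll}^3$ and $\ord q_{ll}\ge5$, so
$m_{l0}=\ord q_{ll}-3\ge2$. In each row Lemma~\ref{lem:rules}(c) fails at the
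short vertex $s$.
\end{proof}

\subsection{Relations involving one root length}

\begin{lemma}\label{lem:one}
If $d_i$ is constant on the support of $\beta$ and
$\GK\toba(V_\beta)<\infty$, then we are in one of the cases $(A_2,3)$,
$(A_\theta,2)$, $(D_\theta,2)$.
\end{lemma}

\begin{proof}
Let $\xi$ be the common label of the vertices in the support, and let
$n=\ord\xi$. If $n=2$ and $j$ is in the support, then adding $2\alpha_j$ to
$\beta$ does not change the labels \eqref{eq:labels}. So the first element of
\eqref{eq:extra} gives the same diagram as $x_{ik}$. Two cases are left.

\smallskip
\textbf{Case 1: $\beta=\alpha_i+\alpha_k$ with $a_{ik}=0$.} Here
$p_{00}=\tp_{0i}=\tp_{0k}=\xi^2$.

If $n>2$, then $0$ is a Cartan vertex of the path $i-0-k$. Neither edge is
simple, as $\xi^2\ne\xi$. This contradicts Lemma~\ref{lem:rules}(b).

If $n=2$, then Lemma~\ref{lem:rules}(a) gives $\tq_{ih}\tq_{kh}=1$ for all
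$h\in\I\setminus\{i,k\}$. So $i$ and $k$ are twins in $V$. Hence $V$ is of
type $A_3$ or $D_\theta$, and $q=\xi=-1$.

\smallskip
\textbf{Case 2: $\beta=2\alpha_i+\alpha_j$ with $a_{ij}=a_{ji}=-1$.} Here
$p_{00}=\tp_{0i}=\xi^3$ and $\tp_{0j}=1$.

If $n>3$, then $0$ is a Cartan vertex of the path $j-i-0$, and
\[
m_{i0}m_{0i}=(n-3)(\ord\xi^3-1).
\]
This number is $3$ for $n=4$, is $8$ for $n=5$, and is at least $3$ for
$n\ge6$. This contradicts Lemma~\ref{lem:rules}(b).

If $n=3$, then $p_{00}=1$. Suppose that $\theta>2$. Some third vertex
$h\in\I$ is adjacent to exactly one of $i$ and $j$, by an edge whose label
has order $3$. Then $\tp_{0h}=\tq_{ih}^{\,2}\tq_{jh}\ne1$, against
Lemma~\ref{lem:rules}(a). So we are in the case $(A_2,3)$.

If $n=2$, then $p_{00}=-1$ and $\tp_{0h}=\tq_{jh}=\pm1$ for
$h\in\I\setminus\{j\}$. So $0$ is a Cartan vertex of $V_\beta$ and a twin of
$j$. By Lemma~\ref{lem:rules}(b), $V_\beta$ is of type $A_3$ or
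$D_{\theta+1}$. Hence $V$ is of type $A_\theta$ or $D_\theta$, and
$q=\xi=-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}
Let $\toba\in\pref(V)$. Suppose that some generator of $\cI_\bq$ listed in
\S\ref{subsec:distinguished} has nonzero image in $\toba$. Among these choose
$r$, of degree $\beta$, with $|\beta|$ minimal. Then all elements of
$\cI_\bq$ of total degree less than $|\beta|$ vanish in $\toba$. As
$\cI_\bq$ is a graded coideal,
\[
\Delta(r)-r\otimes1-1\otimes r\in
\cI_\bq^{<|\beta|}\otimes T(V)+T(V)\otimes\cI_\bq^{<|\beta|}.
\]
So the image of $r$ is primitive, and $\GK\toba(V_\beta)<\infty$ by
Lemma~\ref{lem:primitive}. Lemmas~\ref{lem:two} and~\ref{lem:one} then put us
in one of the excluded cases \eqref{eq:exceptions}. Hence $\toba$ is a
quotient of $\wtoba_\bq$, which itself belongs to $\pref(V)$. \qed

\subsection{Type $A_2$ with $N=3$: proof of Theorem~\ref{thm:main}(b)}
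Here $q_{11}=q_{22}=q$, $q^3=1$ and $q\,q_{12}q_{21}=1$.

\setcounter{step}{0}
\begin{step}
$\htoba$ is a pre-Nichols algebra and maps onto every $\toba\in\pref(V)$.
\end{step}

If $a,b\in T(V)$ are homogeneous and primitive, then
\[
\Delta([a,b]_c)=[a,b]_c\otimes1+1\otimes[a,b]_c
+(1-q^{(\deg a,\deg b)})\,a\otimes b .
\]
Let $\{i,j\}=\{1,2\}$. The element $x_{iij}$ is primitive and
$(\alpha_k,2\alpha_i+\alpha_j)\in\{0,3\}$ for $k\in\I$. Hence the four
defining relations $x_{kiij}$ of $\htoba$ are primitive, and they generate a
Hopf ideal.

The degree $\beta$ of such a relation is $3\alpha_i+\alpha_j$ or
$2\alpha_1+2\alpha_2$. In both cases $p_{00}=q$ and
$\tp_{01}=\tp_{02}=q^{-1}$. So the diagram of $V_\beta$ is a triangle of
Cartan vertices, and $\GK\toba(V_\beta)=\infty$ by Lemma~\ref{lem:rules}(b).
By Lemma~\ref{lem:primitive}, the relation holds in $\toba$.

\begin{step}
$\GK\htoba=5$.
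\end{step}

Put $y=x_{12}$, $u=x_{112}$ and $v=[y,x_2]_c=q\,q_{12}^2x_{221}$, and write
$\bq_{ab}$ for $\bq(\deg a,\deg b)$. The defining relations of $\htoba$
amount to $az=\bq_{az}za$ for $z\in\{u,v\}$ and all homogeneous $a$. Hence
$\htoba$ is presented by the five letters $u<v<x_2<y<x_1$ and the rules
\begin{gather*}
x_1x_2=q_{12}x_2x_1+y,\qquad x_1y=q\,q_{12}yx_1+u,\qquad
yx_2=q\,q_{12}x_2y+v,\\
az=\bq_{az}za\qquad\text{for $z\in\{u,v\}$ and letters $a>z$}.
\end{gather*}
Thus for any two letters $a>b$ there is one rule $ab=\bq_{ab}ba+w$, where $w$
is $0$ or a letter of degree $\deg a+\deg b$. The rules lower words in the
length-lexicographic order. We check that the overlaps $abz$, $a>b>z$,
resolve.

Let $z\in\{u,v\}$. The two reductions of $abz$ differ by
$wz-\bq_{az}\bq_{bz}zw$. If $w\ne0$, this is $wz-\bq_{wz}zw$. It reduces to
$0$ by a rule when $w>z$, and otherwise because
$\bq_{uu}=\bq_{vv}=\bq_{uv}\bq_{vu}=1$.

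The only other overlap is $x_1yx_2$, for which
\begin{align*}
(x_1y)x_2&\longrightarrow
q^2q_{12}^3\,x_2yx_1+q\,q_{12}\,y^2+q\,q_{12}^2\,vx_1+ux_2,\\
x_1(yx_2)&\longrightarrow
q^2q_{12}^3\,x_2yx_1+q\,q_{12}\,y^2+x_1v+q\,q_{12}^2\,x_2u .
\end{align*}
These agree after applying $x_1v=q\,q_{12}^2vx_1$ and
$x_2u=q\,q_{21}^2ux_2$.

By the Diamond Lemma \cite{B}, the monomials
$u^{n_1}v^{n_2}x_2^{n_3}y^{n_4}x_1^{n_5}$ form a basis of $\htoba$. So its
Hilbert series is $(1-t)^{-2}(1-t^2)^{-1}(1-t^3)^{-2}$, and $\GK\htoba=5$.
Together with Step 1, this shows that $\htoba$ is eminent. \qed

\begin{remark}
When $q_{12}=q_{21}=q$, the relations of $\htoba$ say that the cube of every
element of $V$ is central. The underlying algebra is then the generic
Clifford algebra of binary cubic forms, which is known to be Artin--Schelter
regular of dimension five; see \cite{WW} and the references there.
\end{remark}

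\end{document}
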